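# Almost Complex Structures on Quoric Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirzebruch [Hi] and Massey [Ma] showed that no quaternionic projective space is almost complex. Hopkinson [Ho] placed these spaces in a large family, the quoric manifolds, which are the quaternionic counterparts of quasitoric manifolds. We give a necessary and sufficient combinatorial condition, in every dimension, for a quoric manifold to be almost complex. It consists of a parity condition on the two-dimensional faces of the orbit polytope and one equation obtained by localization at the vertices. We solve the condition completely in real dimension at most 12, and in all dimensions for the quoric manifolds pulled back from $\mathbb{HP}^n$. We also construct stably complex quoric manifolds with a nonzero Pontryagin number in every dimension $4n\ge 8$.

## 1. Introduction

Davis and Januszkiewicz [DJ] asked when a quasitoric manifold has an invariant almost complex structure, and Kustarev [Ku] answered this in terms of signs attached to the vertices of the polytope. We solve the corresponding problem for quoric manifolds. Here the structure cannot be required to be inv:ariant. The preimage of an edge of the polytope is a 4-sphere which is a component of the fixed point set of a subgroup, so an invariant structure never exists. The question is whether there is any almost complex structure at all.

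Several special cases are known. Besides the theorem of Hirzebruch and Massey, there is the criterion of Müller and Geiges [MG] for closed 8-manifolds. In a related direction, Gauduchon, Moroianu and Semmelmann [GMS] used the parity of a twisted Dirac index to exclude almost complex structures on positive quaternion-Kähler manifolds other than the complex 2-plane Grassmannians. We use their obstruction. We know of no earlier criterion for general quoric manifolds of dimension greater than 8.

Our main results are the following.

1. The index obstructions carried by the 8-dimensional face submanifolds are the only obstructions to a stable complex structure, and they can be read off from the polytope (Theorem 4.3).
2. A stably complex quoric manifold is almost complex exactly when a certain sum of rational numbers, one for each vertex, has absolute value equal to the number of vertices (Theorem 5.3).
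3. No quoric manifold of dimension 12 is almost complex (Theorem 6.2). Neither is any pullback from $\mathbb{HP}^n$ with $n\geq 3$ (Theorem 6.3).

The criterion decides the question for each given manifold by a finite computation. It does not by itself tell us which dimensions occur. Examples exist in dimension $4n$ for every even $n$, and there are none for $n=1,3$. We do not determine whether there are examples for odd $n\ge5$.

The rest of this section fixes notation and states the standard theorems we need. Section 2 recalls the construction of quoric manifolds, and Section 3 gives a basis of their equivariant $K$-theory. The parity condition is proved in Section 4 and the criterion in Section 5. Section 6 contains the classification results, and Section 7 contains examples.

### 1.1. Trees and labelled polytopes

Let $V=\{0,1,\dots,n\}$. A *split* is a partition of $V$ into two nonempty sets. Deleting an edge from a tree with vertex set $V$ produces a split, and the tree is determined by its $n$ splits. To avoid confusion with polytopes, we call the vertices and edges of a tree *nodes* and *arcs*. A *star* is a tree all of whose arcs contain one node, its centre.

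**Definition 1.1.** A *labelled polytope* is a simple $n$-dimensional polytope $P$ with a split assigned to each facet, such that the splits of the $n$ facets through any vertex $v$ are the splits of a tree $\tau_v$.

This is Hopkinson's characteristic data [Ho] (see also [Ay]) in the language of trees. The part of a split which does not contain $0$ specifies a diagonal subgroup $Sp(1)\subset Sp(1)^n$, and this is the isotropy type over the facet.

For a face $F$, write $a\sim_F b$ if no split of a facet containing $F$ separates $a$ from $b$. At a vertex $v\in F$, the arcs of $\tau_v$ which correspond to facets containing $F$ are called *normal*, and the other $\dim F$ arcs are called *tangent*. The classes of $\sim_F$ are the components of the forest of tangent arcs. Contracting the tangent arcs gives a tree on the set of classes. This tree is independent of $v\in F$, because its splits are.

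For an edge $E$ of $P$ there is one class with two elements. We call it the *label* of $E$.

**Definition 1.2.** A 2-face $F$ is *of the first kind* if $\sim_F$ has a class $\{a,b,c\}$ with three elements. Otherwise it has two classes $\{a,b\}$ and $\{c,d\}$ with two elements, and $F$ is *of the second kind*. In that case we take $a<b$ and $c<d$, so that $b,d\neq0$. Put
$$
m(F)=\begin{cases}
\#\{\text{vertices of }F\} & \text{if $F$ is of the first kind},\\
\#\{\text{vertices } v\in F:\ \{b,d\}\text{ is an arc of }\tau_v\} & \text{if $F$ is of the second kind.}
\end{cases}
$$

### 1.2. Stable and unstable structures

A manifold $M$ is *stably complex* if the sum of $TM$ with some trivial real bundle has a complex structure.

**Theorem 1.3** (Sutherland [Su], Thomas [Th]). *A closed connected oriented manifold $M$ of dimension $2N$ has an almost complex structure inducing its orientation if and only if it has a stable complex structure $\theta$ inducing its orientation with $c_N(\theta)[M]=\chi(M)$.*

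Reflecting a trivial summand reverses the induced orientation and does not change the Chern classes. Hence $M$ is almost complex for some orientation if and only if it has a stable complex structure with $|c_N(\theta)[M]|=|\chi(M)|$.

### 1.3. Localization formulas

Let a compact connected group $G$ act on a closed oriented manifold $X$, and suppose that a maximal torus has finitely many fixed points. For an equivariant cohomology class $\eta$ we have [AB2, BV]
$$
\int_X\eta=\sum_v\frac{\eta_v}{e(T_vX)}. \tag{1.1}
$$
In particular the right side is a polynomial.

If $X$ has an invariant spin structure and $E\in K_G(X)$, then the equivariant index of the Dirac operator twisted by $E$ is [AB1]
$$
\operatorname{ind}_X(E)=\sum_v\frac{E_v}{\Delta^+(T_vX)-\Delta^-(T_vX)}\ \in R(G). \tag{1.2}
$$
Here $\Delta^\pm$ are the half-spin representations. The overall sign convention will not matter.

We also use the equivariant Thom isomorphism in $K$-theory for spin bundles of even rank [At]. The Thom class restricts to $\pm(\Delta^+-\Delta^-)$ on the zero section.

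## 2. Construction

Let $P$ be a labelled polytope and $G=Sp(1)^n$. We write elements of $G$ as $q=(q_1,\dots,q_n)$ and put $q_0=1$. The *quoric manifold* over $P$ is Hopkinson's canonical model
$$
M=(P\times G)/\!\sim .
$$
For $p$ in the interior of a face $F$, we identify $(p,q)$ with $(p,q')$ when $q_aq_b^{-1}=q'_a{q'_b}^{-1}$ for all $a\sim_Fb$. The group $G$ acts by left multiplication. We recall the smooth structure, since we shall need the tangent representations.

For each facet choose an affine function which vanishes on it and is positive on the interior of $P$. Fix a vertex $v$. For an arc $e=\{a,b\}$ of $\tau_v$, with $b$ the node nearer to $0$, let $r_e$ be the function of the corresponding facet, and put
$$
h_e=\sqrt{r_e(p)}\;q_aq_b^{-1}\in\mathbb H .
$$
Since $\tau_v$ is a tree, the $h_e$ identify the part of $M$ lying off the facets not containing $v$ with an open subset of $\mathbb H^n$. The action is $h_e\mapsto g_ah_eg_b^{-1}$.

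These charts are smoothly compatible. The point $p$ is an affine function of the $|h_e|^2$. Near a point over the interior of a face $F\ni v$, and for $a\sim_Fb$, the function $q_aq_b^{-1}$ is a product of factors $(h_e/|h_e|)^{\pm1}$ over tangent arcs, so it is smooth. Hence the coordinates belonging to the tangent arcs at another vertex of $F$ are smooth. A normal arc $\{a',b'\}$ at that vertex corresponds to a normal arc $e=\{a,b\}$ at $v$ with $a'\sim_Fa$ and $b'\sim_Fb$. Its coordinate is $(q_{a'}q_a^{-1})\,h_e\,(q_bq_{b'}^{-1})$, which is also smooth.

The preimage $M_F$ of a face $F$ is an invariant closed submanifold of dimension $4\dim F$. Its normal bundle is a sum of rank four bundles, one for each facet containing $F$. The fixed points of $G$, and those of its maximal torus, are the vertices.

Choose a linear function $f$ on $P$ which takes distinct values at the vertices. In the chart at $v$ it has the form $f(v)+\sum_e\lambda_e|h_e|^2$ with all $\lambda_e\ne0$. So it is an invariant Morse function on $M$ whose critical points are the vertices. Its index at $v$ is $4d(v)$, where $d(v)$ is the number of edges descending from $v$. This gives the following fact from [Ho].

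**Lemma 2.1.** *Each $M_F$, including $M$, has the homotopy type of a connected complex with one cell for each vertex of $F$, and all cells have dimension divisible by $4$. In particular $M_F$ is 3-connected, and $\chi(M)$ is the number of vertices of $P$.*

Thus $M_F$ and its normal bundle are spin. The spin structures are invariant, because $G$ is connected and simply connected. We orient each $M_F$ arbitrarily.

Let $V_a$ be the standard two-dimensional complex representation of the $a$-th factor of $G$, with weights $\pm x_a$, and let $V_0=\mathbb C^2$ be trivial. Put
$$
y_a=x_a^2,\qquad Y_a=V_a-2,\qquad y_0=Y_0=0 .
$$
Then $R(G)=\mathbb Z[Y_1,\dots,Y_n]$. The real representation $\mathbb H$ attached to an arc $\{a,b\}$ has complexification $V_aV_b$ and half-spin representations $V_a,V_b$. Its Euler class is $\pm(y_a-y_b)$. Therefore the Euler class of $T_vM_F$ is
$$
e^F_v(y)=\pm\prod_{\{a,b\}\ \mathrm{tangent}}(y_a-y_b).
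$$
The denominator in (1.2) for $X=M_F$ is $e_v^F(Y)$, up to a sign independent of $v$. We write $e_v$ for $e_v^P$.

## 3. Equivariant Gysin classes

Order the vertices by the values of $f$. Let $F_v^+$ be the face spanned by the edges ascending from $v$, and $F_v^-$ the face spanned by those descending from $v$. Then $v$ is the lowest vertex of $F_v^+$ and the highest vertex of $F_v^-$.

Let $\varphi_v\in K_G(M)$ be the image of $1$ under the Gysin map of $M_{F_v^+}\subset M$. Its restriction to a vertex $w$ is zero unless $w\in F_v^+$. For $w\in F_v^+$ it is, up to sign, a product of $d(v)$ differences $Y_a-Y_b$ with $a\neq b$. So all its restrictions are homogeneous of degree $d(v)$ in the $Y_a$.

**Lemma 3.1.** *The classes $\varphi_v$ form a basis of $K_G(M)$ over $R(G)$, and their images form a basis of $K(M)$ over $\mathbb Z$.*

**Proof.** Filter $M$ by the sublevel sets of $f$. On passing $v$ we attach the disc of a spin representation of dimension $4d(v)$. The relative group $K^0_G$ is free of rank one on the Thom class, and the relative group $K^1_G$ is zero.

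The submanifold $M_{F_v^+}$ misses the lower sublevel set and meets the attached disc transversally at $v$ alone. So $\varphi_v$ gives the Thom class up to sign. The assertion follows by induction. The same argument applies when the action is forgotten. $\square$

**Lemma 3.2.** *The manifold $M$ is stably complex if and only if $T_{\mathbb C}M\in 2K(M)$. Every stable complex structure $\theta$ satisfies $c(\theta)^2=c(T_{\mathbb C}M)$.*

**Proof.** By Lemma 2.1 and the Atiyah–Hirzebruch spectral sequence, $K(M)$ and $KO(M)$ are torsion free. The Chern character is therefore injective. It takes values in degrees divisible by $4$, so complex conjugation is the identity on $K(M)$. Complexification is injective on $KO(M)$, since its composite with realification is multiplication by $2$.

It follows that a class $\theta\in K(M)$ has realification $TM$ if and only if $T_{\mathbb C}M=\theta+\bar\theta=2\theta$. Both assertions follow. $\square$

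## 4. Parity

For a 2-face $F$, let $i(F)\in\mathbb Z$ be the ordinary index of the Dirac operator of the 8-manifold $M_F$ twisted by $T_{\mathbb C}M$. It is the value of the equivariant index at $Y=0$.

**Proposition 4.1.** *We have $T_{\mathbb C}M\in2K(M)$ if and only if $i(F)$ is even for every 2-face $F$.*

**Proof.** Necessity holds because the index is additive. This is the obstruction used in [GMS].

For sufficiency, write $T_{\mathbb C}M=\sum_vu_v\varphi_v$ with $u_v\in\mathbb Z[Y_1,\dots,Y_n]$. At a vertex $w$ we have
$$
T_{\mathbb C}M|_w=\sum_{\{a,b\}\in\tau_w}\bigl(4+2(Y_a+Y_b)+Y_aY_b\bigr). \tag{4.1}
$$
Modulo $2$ this is homogeneous of degree $2$.

The matrix $(\varphi_v|_w)$ is triangular, and its diagonal entries are nonzero in the domain $\mathbb F_2[Y_1,\dots,Y_n]$. Hence the equations obtained by restricting to the vertices determine the $u_v$ modulo $2$. Taking the degree two part of these equations gives a second solution, in which $u_v$ is replaced by its part of degree $2-d(v)$. By uniqueness, $u_v$ is homogeneous of degree $2-d(v)$ modulo $2$, and is zero modulo $2$ if $d(v)>2$. In particular
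$$
u_v(0)\ \text{ is even whenever }\ d(v)\neq2 . \tag{4.2}
$$

Now let $d(w)=2$, and put $F=F_w^-$. If $v>w$, then $F_v^+$ and $F$ are disjoint, so $\operatorname{ind}_{M_F}(\varphi_v)=0$. The faces $F_w^+$ and $F$ meet only at $w$, and $\varphi_w|_w=\pm e^F_w(Y)$, so (1.2) gives $\operatorname{ind}_{M_F}(\varphi_w)=\pm1$. Consequently
$$
i(F)=\pm u_w(0)+\sum_{v<w}n_v\,u_v(0)
$$
for some integers $n_v$.

If all the $i(F)$ are even, induction on $w$ together with (4.2) shows that every $u_w(0)$ is even. Hence $T_{\mathbb C}M\in2K(M)$. $\square$

**Lemma 4.2.** *For every 2-face $F$ we have $i(F)\equiv m(F) \pmod 2$.*

**Proof.** Split $TM|_{M_F}$ into $TM_F$ and the rank four normal bundles. The equivariant index of each complexified summand is a polynomial given by (1.2). The denominators are homogeneous of degree $2$. So by (4.1) its constant term is
$$
\sum_{v\in F}\frac{1}{e_v^F(Y)}\sum_{\{s,t\}}Y_sY_t , \tag{4.3}
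$$
where the inner sum is over the arcs of $\tau_v$ belonging to that summand. In particular (4.3) is a constant.

Suppose that one end of a normal arc lies in a one-element class $\{t\}$. The same is then true at every vertex of $F$. The variable $Y_t$ does not occur in the denominators, and setting it equal to zero shows that (4.3) vanishes. (If $t=0$ it is zero already.)

*Faces of the first kind.* Every normal arc has an end in a one-element class, so only $TM_F$ contributes. At each vertex the tangent arcs form a path on $\{a,b,c\}$ with some middle node $z$, and
$$
e_v^F(Y)=\epsilon_vD_z,\qquad D_z=\prod_{t\in\{a,b,c\}\setminus\{z\}}(Y_z-Y_t),\qquad \epsilon_v=\pm1 .
$$
Let $k_z$ be the sum of the $\epsilon_v$ over the vertices with middle node $z$.

The index of the trivial bundle is $\sum_zk_z/D_z$. It is a polynomial of negative degree, so it is zero. Clearing denominators gives
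$$
k_a(Y_b-Y_c)+k_b(Y_c-Y_a)+k_c(Y_a-Y_b)=0 ,
$$
so $k_a=k_b=k_c=:k$. We have $\sum_zY_z/D_z=0$ and $\sum_zY_z^2/D_z=1$. Therefore
$$
i(F)=k\sum_z\frac{Y_z(Y_a+Y_b+Y_c-Y_z)}{D_z}=-k .
$$
On the other hand $m(F)\equiv k_a+k_b+k_c=3k\pmod 2$.

*Faces of the second kind.* Here $e_v^F(Y)=\epsilon_v(Y_a-Y_b)(Y_c-Y_d)$. The tangent arcs are the same at all vertices, and $\sum_v1/e_v^F=0$, so $TM_F$ contributes zero.

The contracted tree has at most one arc joining the classes $\{a,b\}$ and $\{c,d\}$. If there is none, then $i(F)=m(F)=0$. If there is one, let it be represented at $v$ by $\{s_v,t_v\}$, with $s_v\in\{a,b\}$ and $t_v\in\{c,d\}$. Then
$$
\sum_{v\in F}\epsilon_vY_{s_v}Y_{t_v}=i(F)\,(Y_a-Y_b)(Y_c-Y_d).
$$
Comparing coefficients of $Y_bY_d$ expresses $i(F)$ as a sum of $m(F)$ signs. $\square$

Lemma 3.2, Proposition 4.1 and Lemma 4.2 give the following.

**Theorem 4.3.** *A quoric manifold is stably complex if and only if $m(F)$ is even for every 2-face $F$ of its polytope.*

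**Corollary 4.4.** *A simple polytope is the orbit space of a stably complex quoric manifold if and only if each of its 2-faces has an even number of sides.*

**Proof.** The edge labels of a face of the second kind alternate between $\{a,b\}$ and $\{c,d\}$, so such a face always has an even number of sides. For faces of the first kind, evenness is required by Theorem 4.3.

Conversely, suppose that all 2-faces have an even number of sides. By a theorem of Joswig [Jo], the facets can be coloured by $1,\dots,n$ so that facets which meet have different colours. Give a facet of colour $a$ the split $\{a\}\mid V\setminus\{a\}$. Every $\tau_v$ is then the star with centre $0$, and every 2-face is of the first kind. Theorem 4.3 applies. $\square$

## 5. The criterion

In this section we treat $y_0$ as an indeterminate, on the same footing as $y_1,\dots,y_n$. The Euler class $e_v$ is a signed product of differences, so it extends in a unique way to a polynomial in the differences of all $n+1$ variables.

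For a tree $\tau$, let $g_\tau$ be the homogeneous part of degree $n$ of the power series
$$
\prod_{\{a,b\}\in\tau}\bigl(1-2(y_a+y_b)+(y_a-y_b)^2\bigr)^{1/2}.
$$

**Definition 5.1.** The *weight* of a vertex $v$ is
$$
\kappa(v)=\frac1{(n+1)!}\sum_{\sigma\in S_{n+1}}\sigma\!\left(\frac{g_{\tau_v}}{e_v}\right),
$$
where $S_{n+1}$ permutes $y_0,\dots,y_n$.

The product of $\kappa(v)$ with the Vandermonde determinant is an alternating polynomial of the same degree as that determinant. Hence $\kappa(v)$ is a rational number. Up to sign it depends only on the isomorphism type of $\tau_v$.

The next lemma determines the signs of all the $e_v$ from the sign at one vertex. So the weights can be computed from the labelled polytope alone, up to one overall sign.

**Lemma 5.2.** *If $v$ and $w$ are the ends of an edge $E$ with label $\{a,b\}$, then*
$$
\frac{e_v}{y_a-y_b}\equiv-\frac{e_w}{y_a-y_b}\not\equiv0,\qquad g_{\tau_v}\equiv g_{\tau_w}\pmod{y_a-y_b}. \tag{5.1}
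$$

**Proof.** Applying (1.1) to the class $1$ on $M_E$ gives $e_v^E=-e_w^E=\pm(y_a-y_b)$. Applying it to the Euler class of the normal bundle of $M_E$ gives the first congruence when $y_0=0$. Both sides depend only on differences, so the congruence holds for all $y_0$. The two sides are nonzero modulo $y_a-y_b$, because $\{a,b\}$ occurs only once among the arcs of a tree.

The last congruence holds because $\tau_v$ and $\tau_w$ become the same tree when the arc $\{a,b\}$ is contracted. $\square$

**Theorem 5.3 (Criterion for almost complex structures).** *Let $M$ be the quoric manifold over a labelled polytope $P$. Then $M$ admits an almost complex structure if and only if both of the following hold:*

1. *$m(F)$ is even for every 2-face $F$ of $P$;*
2. *$\bigl|\sum_v\kappa(v)\bigr|$ equals the number of vertices of $P$.*

*If* (1) *holds, every stable complex structure $\theta$ on $M$ has $c_{2n}(\theta)[M]=\sum_v\kappa(v)$.*

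**Proof.** By Theorem 4.3 we may assume (1). By Lemma 3.2, $c(\theta)$ is the square root of $c(T_{\mathbb C}M)$ with constant term $1$. The equivariant Chern class of $V_aV_b$ is
$$
\bigl(1-(x_a+x_b)^2\bigr)\bigl(1-(x_a-x_b)^2\bigr)=1-2(y_a+y_b)+(y_a-y_b)^2 .
$$
So, although $\theta$ is not equivariant, $c_{2n}(\theta)$ has a rational equivariant extension whose value at $v$ is $g_{\tau_v}|_{y_0=0}$. By (1.1),
$$
c_{2n}(\theta)[M]=S|_{y_0=0},\qquad S=\sum_v\frac{g_{\tau_v}}{e_v}.
$$

The function $S$ has at most simple poles along the hyperplanes $y_a=y_b$. A vertex contributes to such a pole exactly when it lies on an edge with label $\{a,b\}$, and that edge is unique. By (5.1) the residues at the two ends of the edge cancel.

Thus $S$ is a polynomial, homogeneous of degree zero, and hence a constant. Averaging over $S_{n+1}$ gives $S=\sum_v\kappa(v)$. The theorem now follows from Theorem 1.3 and Lemma 2.1. $\square$

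## 6. Low dimensions and pullbacks from $\mathbb{HP}^n$

We first compute the weights of stars. Let $\gamma_n$ be the coefficient of $y^n$ in $(1-y)^{n+1}(1-4y)^{-1/2}$. Then
$$
\gamma_1=0,\qquad\gamma_2=3,\qquad\gamma_3=4,\qquad\gamma_4=15 .
$$
For $n=1$ the manifold is $S^4$, which is not almost complex, so assume $n\ge2$. If $\tau_v$ is a star with centre $z$, define $\epsilon(v)=\pm1$ by
$$
e_v=\epsilon(v)\prod_{a\ne z}(y_z-y_a).
$$

**Lemma 6.1.**

1. *If $\tau_v$ is a star, then $\kappa(v)=\epsilon(v)\gamma_n/(n+1)$.*
2. *Suppose that the trees at adjacent vertices $v,w$ are stars. Then $\epsilon(w)=-\epsilon(v)$ if their centres are equal, and $\epsilon(w)=\epsilon(v)$ otherwise.*
3. *If $n=3$ and $\tau_v$ is a path, then $\kappa(v)=0$.*

**Proof.** (1) Put
$$
h(y)=(1-4y)^{-1/2}\prod_{a\in V}\bigl(1-2(y+y_a)+(y-y_a)^2\bigr)^{1/2}.
$$
The series attached to the star with centre $z$ is $h(y_z)$. So $(n+1)\epsilon(v)\kappa(v)$ is the constant term of the divided difference
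$$
\sum_z\frac{h(y_z)}{\prod_{a\ne z}(y_z-y_a)} .
$$
This constant term is the coefficient of $y^n$ in $h$ when all the $y_a$ are zero, which is $\gamma_n$.

(2) The label $\{a,b\}$ of the edge is an arc of both stars, so each centre is $a$ or $b$. If the centres agree, (5.1) gives $e_w=-e_v$. Suppose instead that they are $a$ at $v$ and $b$ at $w$. Modulo $y_a-y_b$ we then have
$$
\frac{e_v}{y_a-y_b}\equiv\epsilon(v)\prod_{t\ne a,b}(y_a-y_t),\qquad 
\frac{e_w}{y_a-y_b}\equiv-\epsilon(w)\prod_{t\ne a,b}(y_a-y_t),
$$
and (5.1) gives $\epsilon(w)=\epsilon(v)$.

(3) Let the path be $a,b,c,d$. The permutation which reverses it fixes $g_{\tau_v}$ and changes the sign of $(y_a-y_b)(y_b-y_c)(y_c-y_d)$. So the average is zero. $\square$

For $j\ge1$, let $X_j$ be the quoric manifold over the polygon with $6j$ sides whose splits repeat the cycle
$$
0|12,\qquad 1|02,\qquad 2|01 .
$$

**Theorem 6.2.** *The almost complex quoric manifolds of dimension $8$ are exactly the $X_j$. There is no almost complex quoric manifold of dimension $12$.*

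**Proof.** For $n=2$ every tree is a star, and for $n=3$ every tree is a star or a path. By Lemma 6.1, in both cases stars have weight $\epsilon(v)=\pm1$, and any other tree has weight $0$. So condition (2) of Theorem 5.3 holds if and only if all trees are stars and adjacent vertices always have different centres.

Assume this. Every 2-face $F$ is of the first kind, since any two arcs of a star meet. Let its class be $\{a,b,c\}$. At a vertex with centre $a$, the two edges of $F$ have labels $\{a,b\}$ and $\{a,c\}$, so the two neighbouring vertices have centres $b$ and $c$. The same holds with $a,b,c$ permuted. Hence the centres run periodically through $a,b,c$ around $F$, and the number of sides is divisible by $3$. Condition (1) then says that it is divisible by $6$.

For $n=2$ this describes exactly the polygons defining the $X_j$, and these satisfy both conditions. For $n=3$ every facet of $P$ would have at least six sides, which contradicts Euler's formula. $\square$

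The 8-dimensional statement could also be deduced from [MG].

We now consider labelled polytopes in which every split has the form $\{a\}\mid V\setminus\{a\}$, or equivalently every tree is a star. The simplex with its $n+1$ such splits gives $\mathbb{HP}^n$. By analogy with the terminology of [DJ], we call these manifolds *pullbacks from $\mathbb{HP}^n$*. Stars have weight $\pm3$ when $n=4$, so the counting argument above no longer applies. We pass instead to a covering torus.

**Theorem 6.3.** *Let $n\geq3$, and let $M$ be a stably complex pullback from $\mathbb{HP}^n$. Then $c_{2n}[M]=0$. In particular no pullback from $\mathbb{HP}^n$ with $n\ge3$ is almost complex.*

**Proof.** By Theorem 5.3 and Lemma 6.1(1), it suffices to show, for each $a\in V$, that the $\epsilon(v)$ sum to zero over the vertices with centre $a$.

Choose a four-element set $A\subset V$ containing $a$. A vertex with centre $a$ lies on exactly one 3-face $F$ for which $A$ is a class of $\sim_F$. So we may work on one such face. All its vertices have their centres in $A$.

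Let $\Sigma$ be the triangulated 2-sphere dual to the boundary of $F$. Each facet of $F$ is cut out by a facet of $P$ whose split is $\{t\}\mid V\setminus\{t\}$ with $t\in A$. Sending it to $t$ defines a simplicial map
$$
\pi:\Sigma\to\partial\Delta^A
$$
to the boundary of a tetrahedron. This map takes the triangle dual to a vertex with centre $z$ isomorphically onto the triangle opposite $z$.

Two adjacent triangles are folded onto one another exactly when the two centres agree. By Lemma 6.1(2), for suitable orientations $\pi$ has degree $\epsilon(v)$ on the triangle dual to $v$. The sum we need is therefore $\deg\pi$.

Let $F'$ be a facet of $F$. It is a 2-face of the first kind. The link of the corresponding vertex of $\Sigma$ maps to a closed walk of length $m(F')$ on a 3-cycle. If this walk has winding number $k$, then $m(F')\equiv3k\pmod2$. So $k$ is even, by Theorem 4.3.

The double cover of $\partial\Delta^A$ branched at its four vertices is a torus $T^2$. Remove the vertices from $\Sigma$ and from $\partial\Delta^A$. The first homology of the punctured $\Sigma$ is generated by small loops around the punctures, and these all have even winding number. So $\pi$ lifts to the unbranched double cover, and the lift extends continuously over the punctures.

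Thus $\pi$ factors through a map $S^2\to T^2$. Such a map is null-homotopic, so $\deg\pi=0$. Since $\chi(M)>0$, the manifold is not almost complex. $\square$

## 7. Applications

**Example 7.1.** If $P$ has a 2-face with an odd number of sides, then no quoric manifold over $P$ is stably complex. The simplex gives this conclusion for $\mathbb{HP}^n$ with $n\ge2$. It also holds for every labelling of a product of simplices other than a cube, and for every labelling of a polytope of dimension at least $3$ obtained by cutting off a vertex.

**Example 7.2.** A product of quoric manifolds is quoric: the polytopes are multiplied, and the trees are joined at the node $0$. Products of the $X_j$ give almost complex quoric manifolds, with arbitrarily large Euler characteristic, in every positive dimension divisible by $8$.

**Example 7.3.** The vanishing in Theorem 6.3 does not extend to general quoric manifolds. Take $n=3$ and let $P$ be a triangular prism. Give its two triangles the splits $2|013$ and $3|012$. Give its three quadrilaterals the splits $0|123$, $1|023$ and $01|23$.

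The four vertices of the last quadrilateral carry paths, whose middle arcs are $\{0,2\}$, $\{0,3\}$, $\{1,2\}$ and $\{1,3\}$. The remaining two vertices are adjacent and carry stars with centres $3$ and $2$. By Lemma 6.1, $\sum_v\kappa(v)=\pm2$. The numbers $m(F)$, in the order above, are $3,3,4,4,1$.

Take the $(\mathbb Z/2)^2$-cover of the dual sphere, branched to order two at the three vertices for which $m(F)$ is odd. By the Riemann–Hurwitz formula it is again a sphere.

The lifted triangulation is simplicial. Indeed, the three branch points have distinct stabilizers, so no nontrivial deck transformation fixes both ends of an edge. A lifted edge or triangle is therefore determined by its vertices. By Steinitz's theorem the triangulation is dual to a simple 3-polytope $\widetilde P$, and we pull the splits back to $\widetilde P$.

The three odd values of $m$ are doubled, and the other two are unchanged. So the quoric manifold $Z$ over $\widetilde P$ is stably complex. By (5.1) the weights pull back as well, up to one overall sign. Hence
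$$
|c_6[Z]|=8,\qquad\chi(Z)=24 .
$$

By Lemma 3.2, the top Chern number of a stably complex quoric manifold is a rational combination of Pontryagin numbers. It is multiplicative under products. So the manifolds $X_1^k$ $(k\ge1)$ and $Z\times X_1^k$ $(k\ge0)$ are stably complex quoric manifolds with a nonzero Pontryagin number, and they occur in every dimension $4n\ge8$.
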